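\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title[A barrier proof for imperfect low-conductivity interfaces]{A barrier proof of the optimal gradient estimates for conductivity problems with imperfect low-conductivity interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the electric field between two perfect conductors at distance $\varepsilon$ whose interfaces carry a Robin condition with bonding parameter $\gamma$. Dong, Li, and Zhao recently found the optimal size of this field when both parameters are small. Their proof rests on a uniform Schauder theory for Robin problems, a dimension reduction, and a regularity theory for degenerate equations. We give a short proof that needs none of these. One cubic polynomial, used as a barrier, controls the potential in the neck so precisely that the gradient bound follows from classical estimates by scaling. The proof applies to strictly relatively convex conductors in every dimension $n\ge2$, covers a range of $\gamma$ containing the original one, and yields the matching lower bound. We also show that for $n=3$ the pointwise estimate requires a bounded additive term, which is missing from its original statement.
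\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

In a high-contrast composite, the electric field or the stress can become very large in the thin gap between neighboring inclusions. This affects both the effective properties of the material and its failure; see Keller \cite{Keller} and Babu\v{s}ka et al.\ \cite{BASL}. Real interfaces also have a contact resistance, whose effect was studied by Torquato and Rintoul \cite{TorRin}. We are concerned with the field when the gap and the resistance are both small.

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^2$ boundary. It contains two inclusions $D_1,D_2$ with $C^{2,\alpha}$ boundaries, at distance $\varepsilon$ from each other, and a connected matrix $\tO=\Omega\setminus\overline{D_1\cup D_2}$. If the inclusions are perfect conductors with interfaces of low-conductivity type, the potential solves
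\begin{equation}\label{main}
\left\{\begin{aligned}
&\Delta u=0&&\text{in }\tO,\\
&u+\gamma\partial_\nu u=K_j&&\text{on }\partial D_j,\ j=1,2,\\
&\int_{\partial D_j}\partial_\nu u\,dS=0,&&j=1,2,\\
&u=\varphi&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\varphi\in C^2(\partial\Omega)$, $\gamma>0$ is the bonding parameter, $\nu$ is the unit normal pointing out of $\tO$, and the constants $K_1,K_2$ are unknowns. The problem has a unique $H^1$ solution \cite[Lemma 2.2]{DYZ}.

The theory for perfect bonding is well developed. For finite positive conductivities the gradient is bounded independently of $\varepsilon$, by Li and Vogelius \cite{LiVe} and Li and Nirenberg \cite{LiNe}. For perfect conductors, which is the case $\gamma=0$ of \eqref{main}, it can blow up. The rate is $\varepsilon^{-1/2}$ for $n=2$, by Ammari, Kang, and Lim \cite{AKL} and Yun \cite{Yun}. It is $|\varepsilon\ln\varepsilon|^{-1}$ for $n=3$ and $\varepsilon^{-1}$ for $n\ge4$, by Bao, Li, and Yin \cite{BLY}. See \cite{DY} for a survey.

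For fixed $\gamma>0$, Fukushima, Ji, Kang, and Li \cite{FJKL} found that the blow-up disappears for two disks in a field parallel to their line of centers. Dong, Yang, and Zhu \cite{DYZ} proved that the gradient is bounded for general inclusions if $\gamma$ is small, with a constant depending on $\gamma$, and that it may blow up if $\gamma$ is large. They later treated finite conductivities \cite{DYZ2}. Dong, Li, and Zhao \cite{DLZ} joined the regimes $\gamma=0$ and $\gamma>0$: the optimal rates are those for perfect bonding with $\varepsilon$ replaced by $\varepsilon+\gamma$.

The proof in \cite{DLZ} first develops $C^{1,\alpha}$ estimates that are uniform in the Robin parameter. It then averages the solution across the gap, studies the resulting degenerate equation in $n-1$ variables, and returns to the solution by energy iterations. Our purpose is to show that these steps can be replaced by the comparison principle.

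\subsection{Main results}

We work in the setting of \cite{DLZ}. Write $x=(x',x_n)$. Let $D_1=D_1^*+(0',\varepsilon)$ and $D_2=D_2^*$, where $D_1^*$ and $D_2^*$ touch only at the origin. Near the origin, $\partial D_1$ and $\partial D_2$ are the graphs $x_n=\varepsilon+f_1(x')$ and $x_n=f_2(x')$, $|x'|\le2R$, with $f_j\in C^{2,\alpha}$ and
\begin{equation}\label{fg}
f_j(0')=0,\qquad Df_j(0')=0,\qquad A:=D^2(f_1-f_2)(0')\ge\kappa I>0.
\end{equation}
The neck is $\Omega_r=\{|x'|<r,\ f_2(x')<x_n<\varepsilon+f_1(x')\}$, and its upper and lower walls are $\Gamma_{1,r}$ and $\Gamma_{2,r}$. Put
\[
\delta(x')=\varepsilon+f_1(x')-f_2(x'),\qquad \eta(x')=\varepsilon+|x'|^2,\qquad d(x)=\dist(x,D_1)+\dist(x,D_2).
\]
We write $X\sim Y$ for $X/C\le Y\le CX$. As in \cite{DLZ}, $\delta\sim\eta$ for $|x'|\le2R$, the inclusions stay away from $\partial\Omega$, and they come close to each other only in the neck. The distance to a Lipschitz graph is comparable to the vertical distance, so
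\begin{equation}\label{deta}
d\sim\eta\quad\text{in }\Omega_R,\qquad d\sim1\quad\text{in }\tO\setminus\Omega_R.
\end{equation}
Fix $r_0\in(0,1)$ such that $\dist(D_1\cup D_2,\partial\Omega)\ge4r_0$ and the following holds for each $z\in\partial D_j$: the ball $B_{2r_0}(z+2r_0\nu(z))$ lies in $D_j$, and $\partial D_j\cap B_{r_0}(z)$ is a graph with $C^{2,\alpha}$ norm at most $1/r_0$. Neither inclusion needs to be convex.

Let $\lambda$ be the largest eigenvalue of $A$, and define
\begin{equation}\label{gstar}
\gamma_*:=\frac{2}{2\lambda+\tr A}.
\end{equation}
Since $\tr A\le(n-1)\lambda$, we have
\[
\gamma_*\ge\frac{2}{(n+1)\lambda}\ge\gamma_0:=\frac{2}{(n+1)\|D^2(f_1-f_2)\|_{L^\infty(\{|x'|<R\})}},
\]
and $\gamma_0$ is the threshold used in \cite{DLZ}. Finally, for $s>0$ set
\[
\rho_2(s)=\sqrt s,\qquad \rho_3(s)=\frac1{1+|\ln s|},\qquad \rho_n(s)=1\quad(n\ge4).
\]

Unless stated otherwise, constants $C$, including those implicit in $\sim$ and $O(\cdot)$, depend only on $n,R,\alpha,\kappa$, upper bounds for $\|f_j\|_{C^{2,\alpha}}$, a lower bound for $\gamma_*-\gamma$, and the fixed global geometry. By the last we mean $r_0$, the constants in the comparisons above, and the diameter and $C^2$ character of $\Omega$; this dependence is tacit in \cite{DLZ}. Note that $\gamma_*-\gamma\ge\gamma_0-\gamma$ and $\gamma_*\sim1$.

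\begin{theorem}\label{upper}
Let $n\ge2$, $\varepsilon\in(0,\frac14)$, and $\gamma\in(0,\gamma_*)$. The solution of \eqref{main} satisfies
\begin{equation}\label{mainest}
|Du(x)|\le C\left(1+\frac{\rho_n(\varepsilon+\gamma)}{\gamma+\varepsilon+|x'|^2}\right)\|\varphi\|_{C^2(\partial\Omega)}\quad\text{for }x\in\Omega_{R/2},
\end{equation}
and $\|Du\|_{L^\infty(\tO\setminus\Omega_{R/2})}\le C\|\varphi\|_{C^2(\partial\Omega)}$.
\end{theorem}

Because $\varepsilon+\gamma\le\gamma+\varepsilon+|x'|^2\le C$, estimate \eqref{mainest} gives, for $\|\varphi\|_{C^2(\partial\Omega)}\le1$,
\[
|Du(x)|\le\left\{\begin{aligned}
&\frac{C}{\sqrt{\gamma+\varepsilon+|x'|^2}}&&\text{for }n=2,\\
&\frac{C}{(\gamma+\varepsilon+|x'|^2)\,|\ln(\varepsilon+\gamma)|}+C&&\text{for }n=3,\\
&\frac{C}{\gamma+\varepsilon+|x'|^2}&&\text{for }n\ge4.
\end{aligned}\right.
\]
This is \cite[Theorem 1.1]{DLZ}, with one correction. For $n=3$ that theorem is printed without the term $+C$, although its proof produces this term. Appendix \ref{app} shows that the estimate is false without it. The term can be dropped wherever $|x'|^2|\ln(\varepsilon+\gamma)|\le1$. It does not affect the global bound \cite[Corollary 1.2]{DLZ}, which follows at once from Theorem \ref{upper} and $s\le C\rho_n(s)$ for bounded $s$.

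\begin{corollary}
In the setting of Theorem \ref{upper},
\[
\|Du\|_{L^\infty(\tO)}\le C\,\frac{\rho_n(\varepsilon+\gamma)}{\varepsilon+\gamma}\,\|\varphi\|_{C^2(\partial\Omega)}.
\]
\end{corollary}

We also recover the optimality result \cite[Theorem 1.3]{DLZ}, with explicit ranges for the parameters.

\begin{theorem}\label{lower}
Let $\Omega=B_6((0',\frac\varepsilon2))$, $D_1=B_1((0',1+\varepsilon))$, $D_2=B_1((0',-1))$, and $\varphi=x_n-\frac\varepsilon2$. If $\varepsilon\in(0,\frac14)$ and $0<\gamma\le\frac1{2(n+1)}$, then the solution of \eqref{main} satisfies
\[
\max_{0\le x_n\le\varepsilon}|Du(0',x_n)|\ge\frac{\rho_n(\varepsilon+\gamma)}{C(\varepsilon+\gamma)},
\]
where $C$ depends only on $n$.
\end{theorem}

The following local estimate turns bounds for the potential into bounds for the field. We use it in place of the uniform $C^{1,\alpha}$ estimate \cite[Theorem 1.4]{DLZ}, which we neither need nor reprove.

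\begin{theorem}\label{local}
Let $\gamma>0$, $x\in\tO$, and $0<r\le r_0$. Suppose that $B_r(x)$ lies in $\Omega$ and meets at most one of $\overline{D_1},\overline{D_2}$. Let $w\in C^1(\overline{\tO})$ be harmonic in $\tO$, and let $w+\gamma\partial_\nu w$ equal a constant $K$ on $B_r(x)\cap(\partial D_1\cup\partial D_2)$. Then
\[
|Dw(x)|\le C\Big(\frac1r\sup_{B_r(x)\cap\tO}|w|+\frac{|K|}{r+\gamma}\Big),
\]
where $C$ depends only on $n$, $\alpha$, and $r_0$.
\end{theorem}

The idea of the proof is easiest to see when $K_1=K_2$. A polynomial supersolution shows that $|u-K_1|\le Cd$. Since $d$ is comparable to the width of the gap, Theorem \ref{local} on a ball of radius comparable to $d$ already gives $|Du|\le C$. The two walls therefore never have to be treated together in a regularity estimate. When $K_1\neq K_2$, we subtract a linear function and use the same supersolution.

Several ingredients have precedents. Powers of $\varepsilon+|x'|^2$ serve as barriers for the averaged equation in \cite[Lemma 3.5]{DLZ}; our barrier acts on the original problem instead. Weinkove \cite{Wein} used the maximum principle with explicit weights in $x'$ and $x_n$ for the insulated problem; see also Ma \cite{Ma} and Chen \cite{Chen}. An affine function is subtracted to normalize Robin data in \cite[Section 3]{DYZ2}. The decomposition used to find $K_1-K_2$ comes from \cite{BLY}, as it does in \cite{DLZ}, and our capacity bound is a form of Keller's computation of the gap resistance \cite{Keller}. The lower bound follows the symmetry and subsolution scheme of \cite[Section 6]{DLZ}, with a different subsolution.

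Section \ref{sec2} proves Theorem \ref{local}. Section \ref{sec3} constructs the barrier and estimates the gradient when the Robin constants are prescribed. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{sec4} and \ref{sec5}, and Appendix \ref{app} concerns the case $n=3$.

\section{Proof of Theorem \ref{local}}\label{sec2}

\subsection{Classical facts}

For fixed $\varepsilon,\gamma>0$, the $H^1$ solutions considered below are $C^{2,\alpha}$ up to $\partial D_j$ and $C^1$ up to $\partial\Omega$, by standard regularity theory \cite{GT,Lieb}. We use three textbook estimates.

\begin{itemize}
\item[(E1)] If $w$ is harmonic in $B_r(x)$, then $|Dw(x)|\le nr^{-1}\sup_{B_r(x)}|w|$.

\item[(E2)] Let $z\in\partial D_j$ and $0<r\le\min\{r_0,\gamma\}$. If $w$ is harmonic in $B_r(z)\setminus\overline{D_j}$ and $w+\gamma\partial_\nu w$ equals a constant $K$ on $B_r(z)\cap\partial D_j$, then
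\[
\sup_{B_{r/2}(z)\setminus\overline{D_j}}|Dw|\le C(n,\alpha,r_0)\Big(\frac1r\sup_{B_r(z)\setminus\overline{D_j}}|w|+\frac{|K|}\gamma\Big).
\]

\item[(E3)] If $w$ is harmonic in $\tO$ and $w=\phi$ on $\partial\Omega$, then $|Dw|\le C(\sup|w|+\|\phi\|_{C^2(\partial\Omega)})$ within distance $r_0$ of $\partial\Omega$ \cite[Corollary 8.36]{GT}.
\end{itemize}

Estimate (E2) is the usual local Schauder estimate for oblique derivative problems \cite[Section 6.7]{GT}. Indeed, after $B_r(z)$ is dilated to the unit ball, the boundary condition reads $\partial_\nu w+(r/\gamma)w=(r/\gamma)K$, and $0<r/\gamma\le1$. No large coefficient occurs.

\begin{lemma}[Comparison]\label{comp}
Let $G\subset\tO$ be open, and let $w\in C^2(G)\cap C^1(\overline G)$ satisfy $\Delta w\le0$. Suppose that at each $z\in\partial G$ one of the following holds:
\begin{itemize}
\item[(i)] $w(z)\ge0$;
\item[(ii)] $z\in\partial D_1\cup\partial D_2$, $G$ coincides with $\tO$ near $z$, and $(w+\gamma\partial_\nu w)(z)\ge0$.
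\end{itemize}
Then $w\ge0$ in $G$.
\end{lemma}

\begin{proof}
A negative minimum would be attained at some $z\in\partial G$, necessarily of type (ii). There $w<0$ and $\partial_\nu w\le0$, which contradicts (ii).
\end{proof}

\subsection{Proof of Theorem \ref{local}}

\begin{proof}
Let $h=\dist(x,D_1\cup D_2)$. If $h\ge r/8$, apply (E1) in $B_{r/8}(x)$. Otherwise choose $z\in\partial D_j$ with $|x-z|=h$. Then $x\in B_{r/4}(z)$ and $\overline{B_{r/2}(z)}\subset B_r(x)$.

\textbf{Case 1: $\gamma\ge r/2$.} Apply (E2) in $B_{r/2}(z)$ and use $1/\gamma\le3/(r+\gamma)$.

\textbf{Case 2: $\gamma<r/2$.} Put $v=w-K$ and $m=\sup_{B_r(x)\cap\tO}|w|+|K|$. Since $r+\gamma<2r$, it suffices to prove $|Dv(x)|\le Cm/r$. Let
\[
G=B_{r/2}(z)\cap\tO,\qquad p=z+r\nu(z),\qquad b(y)=1-\frac{r^n}{|y-p|^n}.
\]
A point $y\in\overline G$ lies outside $B_{2r}(z+2r\nu(z))$, which means that $|y-p|^2\ge r^2+\frac12|y-z|^2$. Hence
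\[
\Delta b<0,\qquad |Db|\le\frac nr,\qquad 0\le b(y)\le\frac{n|y-z|}r\qquad\text{in }\overline G,
\]
and $b\ge1-(8/9)^{n/2}\ge\frac19$ on $\overline G\cap\partial B_{r/2}(z)$. The functions $9m(b+n\gamma/r)\pm v$ therefore satisfy the hypotheses of Lemma \ref{comp}, and we obtain
\[
|v(y)|\le\frac{9nm}{r}\,(|y-z|+\gamma)\quad\text{in }G.
\]
If $h\ge\gamma/2$, then $|v|\le Cmh/r$ in $B_h(x)\subset G$, and we apply (E1) in this ball. If $h<\gamma/2$, then $|v|\le Cm\gamma/r$ in $B_\gamma(z)\cap\tO\subset G$, and we apply (E2) in $B_\gamma(z)$ with zero boundary data. In both cases $|Dv(x)|\le Cm/r$.
\end{proof}

\section{Gradient estimates in the narrow region}\label{sec3}

In this section we drop the flux conditions and prescribe the constants $L_1,L_2$ in the problem
\begin{equation}\label{aux}
\Delta w=0\ \text{ in }\tO,\qquad w+\gamma\partial_\nu w=L_j\ \text{ on }\partial D_j,\qquad w=\phi\ \text{ on }\partial\Omega.
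\end{equation}
It has a unique solution by the Lax--Milgram theorem.

\begin{theorem}\label{neck}
Let $\varepsilon\in(0,\frac14)$ and $\gamma\in(0,\gamma_*)$. If $|L_1|$, $|L_2|$, and $\|\phi\|_{C^2(\partial\Omega)}$ are at most $1$, then the solution of \eqref{aux} satisfies
\[
|Dw(x)|\le C\Big(1+\frac{|L_1-L_2|}{\gamma+d(x)}\Big)\quad\text{for }x\in\tO.
\]
\end{theorem}

We write $t=x_n-\frac\varepsilon2$, and set $\sigma=1$ on $\Gamma_{1,R}$ and $\sigma=-1$ on $\Gamma_{2,R}$. By \eqref{fg},
\begin{equation}\label{tnu}
t=O(\eta)\ \text{ in }\Omega_R,\qquad \nu=\frac{\sigma\,(-Df_j,1)}{\sqrt{1+|Df_j|^2}}\ \text{ and }\ \nu_n=\sigma+O(\eta)\ \text{ on }\Gamma_{j,R}.
\end{equation}

\subsection{The barrier}

\begin{lemma}\label{barrier}
Let $\gamma\in(0,\gamma_*)$. There is $R_1\in[1/C,R]$ such that, for every $\varepsilon\le R_1^2$, some polynomial $\psi$ satisfies
\[
\psi\sim\eta\ \text{ and }\ \Delta\psi\le0\ \text{ in }\Omega_{R_1},\qquad \psi+\gamma\partial_\nu\psi\ge\eta/C\ \text{ on }\Gamma_{1,R_1}\cup\Gamma_{2,R_1}.
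\]
\end{lemma}

\begin{proof}
Let $\tau=\frac12(1-\gamma/\gamma_*)$ and $a=\frac12\tr A+\tau/\gamma_*$. Then $\tau\ge1/C$, and by \eqref{gstar},
\begin{equation}\label{tau}
\gamma(\lambda+a)=(1-2\tau)(1+\tau)\le1-\tau.
\end{equation}
Let $M=\frac12D^2(f_1+f_2)(0')$, and define
\[
\psi=\delta_0(x')-at^2+t\,q(x'),\qquad \delta_0=\varepsilon+\tfrac12x'\cdot Ax',\qquad q=Mx'\cdot(Ax'+ax').
\]
The term $-at^2$ makes $\psi$ superharmonic, and $tq$ corrects for the asymmetry of the walls. Indeed, in $\Omega_R$ we have $\delta_0\sim\eta$ and
\begin{equation}\label{inside}
\psi=\delta_0+O(\eta^2),\qquad \Delta\psi=\tr A-2a+t\Delta q=-\frac{2\tau}{\gamma_*}+O(\eta).
\end{equation}
On $\Gamma_{j,R}$ we have $D^2f_j(0')=M+\frac\sigma2A$, so Taylor's formula gives
\[
t=\tfrac\sigma2\delta_0+\tfrac12x'\cdot Mx'+O(\eta^{1+\alpha/2}),\qquad Df_j=Mx'+\tfrac\sigma2Ax'+O(\eta^{(1+\alpha)/2}).
\]
Moreover, $\partial_n\psi=q-2at$ and $D_{x'}\psi=Ax'+O(\eta^{3/2})$. Hence
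\begin{align*}
\sqrt{1+|Df_j|^2}\,\partial_\nu\psi
&=\sigma\big(q-2at-Df_j\cdot D_{x'}\psi\big)\\
&=\sigma\big(q-ax'\cdot Mx'-Mx'\cdot Ax'\big)-a\delta_0-\tfrac12|Ax'|^2+O(\eta^{1+\alpha/2}).
\end{align*}
The last bracket vanishes by the choice of $q$. Also $\frac12|Ax'|^2\le\lambda\delta_0$, and the square root is $1+O(\eta)$. Thus $\partial_\nu\psi\ge-(\lambda+a)\delta_0-C\eta^{1+\alpha/2}$, and \eqref{tau} yields
\begin{equation}\label{wall}
\psi+\gamma\partial_\nu\psi\ge\tau\delta_0-C\eta^{1+\alpha/2}.
\end{equation}
In $\Omega_{R_1}$ we have $\eta\le2R_1^2$. For small $R_1$, the error terms in \eqref{inside} and \eqref{wall} are therefore at most half the size of the main terms.
\end{proof}

\subsection{Proof of Theorem \ref{neck}}

\begin{proof}
Lemma \ref{comp}, applied to $1\pm w$, gives $|w|\le1$. Put $k=L_1-L_2$ and $v=w-\frac12(L_1+L_2)$. Then $|v|\le2$, and $v+\gamma\partial_\nu v$ equals $k/2$ on $\partial D_1$ and $-k/2$ on $\partial D_2$.

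\textbf{Step 1. Estimate of $v$.} We claim that
\begin{equation}\label{C0}
|v|\le Cd\,\Big(1+\frac{|k|}{\gamma+d}\Big)\quad\text{in }\tO.
\end{equation}
This is trivial where $d\ge1/C$. By \eqref{deta}, we may therefore assume $\varepsilon\le R_1^2$ and work in $\Omega_{R_1}$, where $d\sim\eta\sim\psi$. On the lateral boundary $|x'|=R_1$ we have $\psi\ge1/C$.

For a large constant $C$, Lemma \ref{comp} applies in $\Omega_{R_1}$ to $\frac{|k|}2+C\psi\pm v$. It gives
\begin{equation}\label{first}
|v|\le|k|+C\eta.
\end{equation}
Next consider the linear function $\ell=kt/(2\gamma)$. By \eqref{tnu} and $\gamma\le C$,
\[
\ell=O\Big(\frac{|k|\eta}\gamma\Big)\ \text{ in }\Omega_R,\qquad
\ell+\gamma\partial_\nu\ell=\ell+\frac k2\nu_n=\frac{\sigma k}2+O\Big(\frac{|k|\eta}\gamma\Big)\ \text{ on }\Gamma_{j,R}.
\]
So $v-\ell$ is harmonic, its Robin data on both walls are $O(|k|\eta/\gamma)$, and $|v-\ell|\le C(1+|k|/\gamma)$ on the lateral boundary. For a large constant $C$, Lemma \ref{comp} applies to $C(1+|k|/\gamma)\psi\pm(v-\ell)$. Together with the bound for $\ell$, it gives
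\begin{equation}\label{second}
|v|\le C\eta+\frac{C|k|\eta}\gamma.
\end{equation}
Using \eqref{first} where $\eta\ge\gamma$ and \eqref{second} where $\eta<\gamma$, we obtain \eqref{C0}.

\textbf{Step 2. Estimate of $Dv$.} Within distance $r_0$ of $\partial\Omega$, use (E3). At any other point $x\in\tO$, let $r=\min\{d(x)/4,r_0\}$. Then $r\sim d(x)$, because $d\le C$. The ball $B_r(x)$ lies in $\Omega$, and it cannot meet both $\overline{D_1}$ and $\overline{D_2}$. Since $d$ is $2$-Lipschitz, $\frac12d(x)\le d\le\frac32d(x)$ in this ball. Theorem \ref{local} and \eqref{C0} now give
\[
|Dv(x)|\le\frac{Cd(x)}r\Big(1+\frac{|k|}{\gamma+d(x)}\Big)+\frac{C|k|}{r+\gamma}\le C\Big(1+\frac{|k|}{\gamma+d(x)}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec4}

By linearity we may assume $\|\varphi\|_{C^2(\partial\Omega)}\le1$. It remains only to estimate the free constants.

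\begin{prop}\label{const}
In the setting of Theorem \ref{upper}, with this normalization,
\[
|u|\le1,\qquad |K_1|,|K_2|\le1,\qquad |K_1-K_2|\le C\rho_n(\varepsilon+\gamma).
\]
\end{prop}

\subsection{Proof of Theorem \ref{upper}}

\begin{proof}
The function $u$ solves \eqref{aux} with $(L_1,L_2,\phi)=(K_1,K_2,\varphi)$. Theorem \ref{neck} and Proposition \ref{const} give
\[
|Du|\le C\Big(1+\frac{\rho_n(\varepsilon+\gamma)}{\gamma+d}\Big)\quad\text{in }\tO.
\]
By \eqref{deta}, $d\sim\varepsilon+|x'|^2$ in $\Omega_{R/2}$ and $d\sim1$ elsewhere. Since $\rho_n(\varepsilon+\gamma)\le C$, both assertions follow.
\end{proof}

\subsection{Proof of Proposition \ref{const}}

We record two elementary facts. First, integration in polar coordinates gives
\begin{equation}\label{integral}
\int_{|x'|<R}\frac{dx'}{\delta(x')+2\gamma}\sim\int_{|x'|<R}\frac{dx'}{\varepsilon+\gamma+|x'|^2}\sim\frac1{\rho_n(\varepsilon+\gamma)}.
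\end{equation}
Second, for $|x'|<R$ let $P_j\in\Gamma_{j,R}$ be the endpoints of the vertical segment across the neck at $x'$. Any solution of \eqref{aux} has $w(P_j)=L_j-\gamma\partial_\nu w(P_j)$, so
\begin{equation}\label{series}
L_1-L_2=\gamma\partial_\nu w(P_1)+\int_{f_2(x')}^{\varepsilon+f_1(x')}\partial_nw\,dx_n-\gamma\partial_\nu w(P_2).
\end{equation}
This describes three resistances $\gamma$, $\delta(x')$, $\gamma$ in series.

\begin{proof}[Proof of Proposition \ref{const}]
\textbf{Step 1. Boundedness} (compare \cite[Lemma 2.1]{DYZ}). By the flux condition, $K_j$ is the mean of $u$ over $\partial D_j$. If $\max u>1$, then $u$ is not constant and attains its maximum at some $z\in\partial D_j$. Hopf's lemma gives $\partial_\nu u(z)>0$, so $u(z)<K_j\le\max u$, a contradiction. The same argument applies to $-u$. Thus $|u|\le1$ and $|K_j|\le1$.

\textbf{Step 2. Decomposition.} Let $u_1$ and $u_0$ solve \eqref{aux} with $(L_1,L_2,\phi)$ equal to $(1,0,0)$ and $(0,0,\varphi-K_2)$, respectively. Then
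\[
u=K_2+(K_1-K_2)u_1+u_0.
\]
Theorem \ref{neck}, applied to $u_0/2$, gives $|Du_0|\le C$ in $\tO$. With $a_{11}:=\int_{\partial D_1}\partial_\nu u_1\,dS$, the flux condition on $\partial D_1$ therefore yields
\begin{equation}\label{flux}
|(K_1-K_2)\,a_{11}|=\Big|\int_{\partial D_1}\partial_\nu u_0\,dS\Big|\le C.
\end{equation}

\textbf{Step 3. Lower bound for $a_{11}$.} By Green's formula and the boundary conditions for $u_1$,
\[
a_{11}=\int_{\tO}|Du_1|^2\,dx+\gamma\int_{\partial D_1\cup\partial D_2}|\partial_\nu u_1|^2\,dS.
\]
The Cauchy--Schwarz inequality, applied to \eqref{series} with $w=u_1$, gives
\[
\frac1{\delta(x')+2\gamma}\le\gamma|\partial_\nu u_1(P_1)|^2+\int_{f_2(x')}^{\varepsilon+f_1(x')}|\partial_nu_1|^2\,dx_n+\gamma|\partial_\nu u_1(P_2)|^2.
\]
Integrate over $|x'|<R$, and use $dx'\le dS$ on the walls. By \eqref{integral}, we get $a_{11}\ge1/(C\rho_n(\varepsilon+\gamma))$. Together with \eqref{flux}, this proves the proposition.
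\end{proof}

\section{Proof of the lower bound}\label{sec5}

\begin{proof}[Proof of Theorem \ref{lower}]
Here $A=2I$, so $\gamma_*=1/(n+1)$ and $\gamma\le\gamma_*/2$. We take $R=\frac14$; all constants then depend only on $n$. The configuration is symmetric about the plane $t=0$, and $\varphi=t$. By uniqueness, $u$ is odd in $t$ and $K_2=-K_1$. Hence
\[
u=(K_1-K_2)v_1+v_0,
\]
where $v_1$ and $v_0$ solve \eqref{aux} with $(L_1,L_2,\phi)$ equal to $(\frac12,-\frac12,0)$ and $(0,0,t)$, respectively. The flux condition on $\partial D_1$ becomes
\begin{equation}\label{flux2}
(K_1-K_2)\int_{\partial D_1}\partial_\nu v_1\,dS=\frac1\gamma\int_{\partial D_1}v_0\,dS.
\end{equation}

The function $v_0$ is odd in $t$, so it vanishes on $t=0$. Lemma \ref{comp} then gives $v_0\ge0$ in $\tO\cap\{t>0\}$. Let $y=x-(0',1+\varepsilon)$, and consider the classical potential of a single sphere in a uniform field,
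\[
\hat v=y_n\big(1-\theta|y|^{-n}\big),\qquad \theta=\frac{1-\gamma}{1+(n-1)\gamma}\in(0,1).
\]
It is harmonic for $y\ne0$. On $\partial D_1=\{|y|=1\}$ we have $\hat v=(1-\theta)y_n$ and $\partial_\nu\hat v=-(1+(n-1)\theta)y_n$. Since $1-\theta=\gamma(1+(n-1)\theta)$, it follows that $\hat v+\gamma\partial_\nu\hat v=0$ there, and that $1-\theta\ge\gamma$.

On $\{y_n=0\}$ we have $v_0\ge0=\hat v$, and on $\partial\Omega\cap\{y_n>0\}$ we have $v_0=t\ge y_n\ge\hat v$. Lemma \ref{comp} in $\tO\cap\{y_n>0\}$ shows that $v_0\ge\hat v\ge\gamma y_n$ on the upper half of $\partial D_1$. As $v_0\ge0$ on the lower half, the right-hand side of \eqref{flux2} is at least $\int_{\partial D_1}\max\{y_n,0\}\,dS\ge1/C$.

On the other hand, Theorem \ref{neck}, \eqref{deta}, and \eqref{integral} give
\[
\Big|\int_{\partial D_1}\partial_\nu v_1\,dS\Big|\le C\int_{\partial D_1}\Big(1+\frac1{\gamma+d}\Big)dS\le\frac C{\rho_n(\varepsilon+\gamma)}.
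\]
Thus $|K_1-K_2|\ge\rho_n(\varepsilon+\gamma)/C$. Finally, \eqref{series} with $w=u$ and $x'=0'$ gives
\[
|K_1-K_2|\le(\varepsilon+2\gamma)\max_{0\le x_n\le\varepsilon}|Du(0',x_n)|.\qedhere
\]
\end{proof}

\appendix

\section{The additive constant in dimension three}\label{app}

\begin{prop}
Let $n=3$. Fix $\Omega$, $D_1^*$, and $D_2^*$ such that $\tO^*=\Omega\setminus\overline{D_1^*\cup D_2^*}$ is connected, for instance three balls, and fix a nonconstant $\varphi$. There is no constant $C$ such that the solutions of \eqref{main} satisfy
\begin{equation}\label{false}
|Du(x)|\le\frac{C}{(\gamma+\varepsilon+|x'|^2)\,|\ln(\varepsilon+\gamma)|}\quad\text{in }\Omega_{R/2}
\end{equation}
for all small $\varepsilon$ and $\gamma$.
\end{prop}

\begin{proof}
Let $\gamma=\varepsilon\to0$. The solutions are uniformly bounded by Proposition \ref{const}, and uniformly Lipschitz near $\partial\Omega$ by (E3). A subsequence therefore converges locally uniformly in $\tO^*\cup\partial\Omega$ to a continuous function $u_*$, which is harmonic in $\tO^*$ and equals $\varphi$ on $\partial\Omega$. The gradients converge locally uniformly in $\tO^*$.

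For fixed $x'\ne0'$, the right-hand side of \eqref{false} tends to zero. So \eqref{false} would force $Du_*=0$ in the open set $\{0<|x'|<R/2,\ f_2(x')<x_n<f_1(x')\}$. By analyticity $u_*$ would be constant, and hence so would $\varphi$.
\end{proof}

\end{document}
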